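# A short proof of quenched decay of correlations for slowly mixing random towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bahsoun, Bose and Ruziboev proved that an i.i.d. random Young tower with return time tails $(\log n)^b n^{-a}$ has quenched correlations bounded by $C_\omega n^{1+\delta-a}$, where $C_\omega$ has a stretched exponential tail. We give a short proof from first principles. Their hypothesis that the towers have bounded measure yields a Doeblin condition that is uniform in the environment: one keeps only the orbits that never jump over a prescribed time. The proof uses no product tower, no simultaneous return times, no independence and no annealed estimate. It applies to every invertible probability-preserving driving system and gives the optimal rate $(\log n)^b n^{1-a}$. We also prove the application to random intermittent maps in full.

## 1. Setting and results

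### 1.1 Random towers

Let $\sigma$ be an invertible measure-preserving map of a probability space $(\Omega,P)$, and let $(\Lambda,m)$ be a probability space. For each $\omega$ we are given a countable partition $\{\Lambda_j(\omega)\}$ of $\Lambda$, a return time $R_\omega:\Lambda\to\{1,2,\dots\}$ constant on its elements, and a return map $\Phi_\omega:\Lambda\to\Lambda$. In [BBR], $\Phi_\omega=f_\omega^{R_\omega}$. As usual, all data, including inverse branches and Jacobians, depend measurably on $\omega$.

The tower and the tower map $F_\omega:\Delta_\omega\to\Delta_{\sigma\omega}$ are
$$
\Delta_\omega=\{(x,\ell):\ \ell\ge0,\ R_{\sigma^{-\ell}\omega}(x)>\ell\},\qquad
F_\omega(x,\ell)=\begin{cases}(x,\ell+1)&\text{if }R_{\sigma^{-\ell}\omega}(x)>\ell+1,\\ (\Phi_{\sigma^{-\ell}\omega}x,0)&\text{otherwise.}\end{cases}
$$
Write $F^n_\omega=F_{\sigma^{n-1}\omega}\circ\dots\circ F_\omega$. We identify $\Lambda$ with the base $\{\ell=0\}$ and lift $m$ to every level.

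The sets $\Lambda_j(\sigma^{-\ell}\omega)\times\{\ell\}$ contained in $\Delta_\omega$ are called *atoms*. They form a partition $\mathcal P_\omega$. The separation time $\operatorname{sep}(z,z')$ is the least $k\ge0$ for which the $k$-th returns of $z$ and $z'$ to the base lie in different atoms. The $0$-th return is the point itself. Fix $\gamma\in(0,1)$ and put
$$d(z,z')=\gamma^{\operatorname{sep}(z,z')}\le 1,\qquad \|\psi\|=\sup|\psi|+\operatorname{Lip}_d(\psi).$$

A random variable $X\ge0$ has a *stretched exponential tail* if $P\{X>x\}\le Ce^{-ux^v}$ for all $x\ge 0$, for some $C,u>0$ and $v\in(0,1)$. This class is closed under sums, products and positive powers.

The hypotheses are those of [BBR], with the same numbering. They are required for almost every $\omega$, with constants independent of $\omega$.

- **(P1)** $\Phi_\omega$ maps each $\Lambda_j(\omega)$ bijectively onto $\Lambda$.
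- **(P2)** These branches and their inverses are nonsingular. The Jacobian $J_\omega>0$ satisfies $|J_\omega(x)/J_\omega(x')-1|\le D\,d(\Phi_\omega x,\Phi_\omega x')$ for $x,x'\in\Lambda_j(\omega)$, where $d$ is taken in the tower of arrival.
- **(P3)** The partitions $\bigvee_{j=0}^n(F^j_\omega)^{-1}\mathcal P_{\sigma^j\omega}$, $n\ge0$, generate the $\sigma$-algebra of $\Delta_\omega$.
- **(P4)** $m\{R_\omega>k\}\le C_0(\log k)^bk^{-a}$ for $k\ge n_1(\omega)$, where $a>1$, $b\ge0$, and $n_1$ has a stretched exponential tail.
- **(P5)** There are $\varepsilon>0$ and finitely many positive integers $p_i$, with greatest common divisor $1$, such that $m\{R_\omega=p_i\}\ge\varepsilon$ for each $i$.
- **(P6)** $m(\Delta_\omega)\le M$.

### 1.2 Results

Given probability measures $\nu_\omega$ on $\Delta_\omega$, write
$$\operatorname{Cor}_{n,\omega}(\varphi,\psi)=\int(\varphi\circ F^n_\omega)\,\psi\,dm-\int\varphi\,d\nu_{\sigma^n\omega}\int\psi\,dm .$$
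Below, $\omega'$ stands for either $\omega$ (future correlations) or $\sigma^{-n}\omega$ (past correlations).

**Theorem 1.** *Assume (P1), (P2) and (P4)–(P6). There are probability measures $\nu_\omega=h_\omega m$, a constant $C$, and a random variable $N$ with a stretched exponential tail, such that the following statements hold for almost every $\omega$.*

**(a)** *$(F_\omega)_*\nu_\omega=\nu_{\sigma\omega}$, $\ \|h_\omega\|\le C$ and $h_\omega\ge1/C$.*

**(b)** *For all $n\ge N(\omega)$, all bounded measurable $\varphi$ and all Lipschitz $\psi$,*
$$|\operatorname{Cor}_{n,\omega'}(\varphi,\psi)|\le C\,\|\varphi\|_\infty\|\psi\|\,(\log n)^b\,n^{1-a}.$$

**(c)** *Fix $\delta>0$ and a random variable $K_\omega$ with a stretched exponential tail. There is a random variable $C_\omega$ with a stretched exponential tail such that, for all $n\ge1$ and all families with $\|\varphi_\omega\|_\infty\le C_\varphi K_\omega$ and $\|\psi_\omega\|\le C_\psi K_\omega$,*
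$$|\operatorname{Cor}_{n,\omega'}(\varphi_{\sigma^n\omega'},\psi_{\omega'})|\le C_\omega C_\varphi C_\psi\,n^{1+\delta-a}.$$

**(d)** *If (P3) also holds, the system is fibrewise exact: a set that is an $F_\omega^n$-preimage of a measurable set for every $n$ has $\nu_\omega$-measure $0$ or $1$. If moreover $\sigma$ is mixing, the skew product is mixing for $d\nu_\omega\,dP$.*

Part (c) contains the main theorem of [BBR], their Theorem 4.2. Parts (a) and (d) give their Theorem 4.1. Exactness has to be understood fibrewise, because $\sigma$ is invertible and so every measurable union of fibres is a tail set.

For the application, consider the Liverani–Saussol–Vaienti maps [LSV]
$$f_\alpha(x)=x\bigl(1+(2x)^\alpha\bigr)\ \text{ on }[0,\tfrac12],\qquad f_\alpha(x)=2x-1\ \text{ on }(\tfrac12,1].$$
Let $\lambda$ be a probability measure on $[\alpha_0,\alpha_1]\subset(0,1)$. Let $P=\lambda^{\mathbb Z}$, let $\sigma$ be the shift, and put $f_\omega=f_{\omega_0}$.

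**Theorem 2.** *There are absolutely continuous probability measures $\mu_\omega$ with $(f_\omega)_*\mu_\omega=\mu_{\sigma\omega}$ for which the skew product is mixing. Suppose that one of the following holds:*

1. *$\alpha_0\in\operatorname{supp}\lambda$, and $\rho(n)=n^{1+\delta-1/\alpha_0}$ for some $\delta>0$;*
2. *$\lambda[\alpha_0,\alpha_0+t]\ge c_0t^q$ for small $t>0$, where $c_0>0$ and $q\ge0$, and $\rho(n)=(\log n)^{q/\alpha_0}n^{1-1/\alpha_0}$.*

*Then there is a random variable $C_\omega$ with a stretched exponential tail such that, for almost every $\omega$, all $n\ge2$, all $\eta\in(0,1]$, all $\varphi\in L^\infty$ and all $\eta$-Hölder $\psi$,*
$$\Bigl|\int(\varphi\circ f^n_{\omega'})\,\psi\,d\mu_{\omega'}-\int\varphi\,d\mu_{\sigma^n\omega'}\int\psi\,d\mu_{\omega'}\Bigr|\le C_\eta\,C_\omega\,\|\varphi\|_\infty\|\psi\|_{C^\eta}\,\rho(n).$$

Case 1 contains [BBR, Theorem 5.1], because their assumption (A1) forces $\alpha_0\in\operatorname{supp}\lambda$. Indeed, (A1) asks that $(\log\ell)^q\ell^{-1}\sum_{k\le\ell}\mathbb E A_k$ have a positive limit, for certain variables $A_k\le Ck^{-(\omega_{\ell-k}-\alpha_0)/\alpha_0}$. This is impossible if the parameters stay away from $\alpha_0$. Case 2 covers their discrete, uniform and quadratic distributions, with $q=0,1,2$ respectively.

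### 1.3 Previous work and what is new

There are two earlier approaches to results of this kind.

**Coupling on the product tower.** Young's argument [Y] was adapted to random towers by Baladi, Benedicks and Maume-Deschamps [BBM]. Du treated annealed polynomial tails with exponent greater than $4$; see the account in [Su]. Bahsoun, Bose and Ruziboev [BBR] obtained the rate $n^{1+\delta-a}$ for all $a>1$. They assume in addition that $\sigma$ is a Bernoulli shift and that an annealed bound (P7) holds for $\int m\{R_\omega=n\}\,dP$.

Their proof uses alternating stopping times on $\Delta_\omega\times\Delta_\omega$, a large deviation estimate based on independence, iterated simultaneous returns, and an inductive matching of densities. The measures $\nu_\omega$ are constructed by a separate compactness argument.

For ergodic driving, exponential tails were treated in [ABRV]. For polynomial tails and ergodic driving, Liu, Saussol, Vaienti and Wang take the decay of correlations as an additional hypothesis [LSVW, (P8)].

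**Decomposition of measures.** Building on [KKM], Korepanov and Leppänen [KL1, KL2] proved sharp memory loss for nonstationary systems. This is the simplest earlier approach that I know. They write a measure as an infinite convex combination of pieces, each eventually mapped to the reference measure, and then estimate the tail of the resulting coupling time.

A uniform lower bound on the probability of being in the base is a hypothesis of their theorem [KL2, (NU:5)]. It is verified separately, under uniform tightness or moment conditions that are not among (P1)–(P7). For ergodic compositions of the maps $f_\alpha$ with $P\{\omega_0\le\beta\}>0$, they obtain the almost sure rate $n^{1-1/\beta}$, and $n^{-1/\beta}$ for two Hölder densities. That corollary states no tail bound for the random constant.

**This paper.** The main contribution is the proof, which rests on two observations.

- Bounded distortion, (P5) and (P6) already give a uniform lower bound on the probability of being in the base (Lemma 4). The corresponding bound in [BBR, Lemma 7.2] deteriorates with time, and independence and (P7) are used there to compensate.
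- Given this bound, mass can be cancelled at *deterministic* times. The analysis of a random coupling time is then replaced by the scalar recursion $w\mapsto(1-\theta)w+\tau$ (Lemma 5). The same estimate constructs the measures $\nu_\omega$.

The proof also gives more than [BBR]. Independence and (P7) are unnecessary, so hypothesis (P8) of [LSVW] follows from their other hypotheses. For bounded $K$, the loss $n^\delta$ disappears while the stretched exponential tail is kept. We do not address the faster rate of [KL2] for pairs of Hölder densities, or the separate results of [BBR] on exact asymptotics of return intervals.

Lemma 3 is standard [Y, KKM], and cancelling common mass goes back to Doeblin. The event that no jump crosses a given site is familiar from regeneration constructions in probability [CFF, BS]. Section 4 counts good parameters as in [KL2], and uses monotonicity in the spirit of the cone in [LSV]. The only quoted result is Hoeffding's inequality, which is used in Section 4.

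## 2. Loss of memory

Fix $\omega$ such that the hypotheses hold along its whole orbit. For $t\in\mathbb Z$, write $\Delta_t$ and $R_t$ for the objects attached to $\sigma^t\omega$. All integrals in this section are with respect to $m$.

Let $L:L^1(\Delta_t)\to L^1(\Delta_{t+1})$ be the transfer operator, and let $L_{s,t}:L^1(\Delta_s)\to L^1(\Delta_t)$ be the composition of these operators. Explicitly,
$$Lg(x,\ell+1)=g(x,\ell),\qquad Lg(y,0)=\sum_{Fz=(y,0)}\frac{g(z)}{J(z)} ,$$
where $J(z)$ is the Jacobian of the return branch at $z$. By (P1), the sum has one term for each atom that is mapped onto the base. The operator $L$ is positive and preserves integrals.

### 2.1 Regular densities

Put $A=(D+1)/(1-\gamma)$, so that $A>1$ and $\gamma A+D=A-1$. Call a measurable function $g$ on $\Delta_t$ *regular* if
$$0\le g\le e^A,\qquad \int g\le1,\qquad g(z)\le e^{A\,d(z,z')}g(z')\ \text{ for $z,z'$ in the same atom.}$$
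The function $1_\Lambda$ is regular. Regularity is preserved under multiplication by a constant in $[0,1]$, or by the indicator of a union of atoms.

**Lemma 3.** *Let $g$ be regular. Then*
$$\sup_\Lambda Lg\le e^A\inf_\Lambda Lg, \tag{1}$$
*and $Lg-\kappa1_\Lambda$ is regular whenever $0\le\kappa\le A^{-1}e^{-A}\int_\Lambda Lg$. In particular, $Lg$ is regular.*

*Proof.* Let $y,y'\in\Lambda$. Their preimages $z,z'$ in a given atom satisfy $d(z,z')=\gamma\,d(y,y')$. By (P2), $J(z')/J(z)\le e^{D\,d(y,y')}$. Summing over atoms gives
$$Lg(y)\le e^{(A-1)\,d(y,y')}Lg(y'). \tag{2}$$
This implies (1), and hence $Lg\le e^A\int_\Lambda Lg\le e^A$ on the base. Above the base, $L$ only moves values up one level, and $d$ is unchanged within atoms. So $Lg$ is regular.

Now let $\kappa>0$. By (1), $Lg\ge A\kappa$ on $\Lambda$. For $u\ge A\kappa$, the derivative of $\log(u-\kappa)$ with respect to $\log u$ is $u/(u-\kappa)\le A/(A-1)$. Subtracting $\kappa$ therefore raises the constant $A-1$ in (2) to at most $A$. ∎

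### 2.2 Orbits that do not overshoot

The idea is clearest when there is no distortion and $m\{R_r=1\}\ge\varepsilon$ for all $r$. An orbit that starts in the base before time $t$, and never jumps over $t$, is in the base at time $t$. A jump starting at time $r$ overshoots with probability $\xi_r=m\{R_r>t-r\}\le1-\varepsilon$. But $\xi_r$ is the measure of level $t-r$ of $\Delta_t$, so $\sum_{r<t}\xi_r\le M$. Hence $\prod_{r<t}(1-\xi_r)$ is bounded below in terms of $M$ and $\varepsilon$ alone.

In general, let $S$ be the set of nonnegative integer combinations of the $p_i$. Since their greatest common divisor is $1$, there is $\ell_0\ge 1$ such that $S$ contains every integer $\ge\ell_0$. For $z=(x,\ell)\in\Delta_r$, let
$$T(z)=r-\ell+R_{r-\ell}(x)>r$$
be the time of its next visit to the base.

**Lemma 4.** *Let $c=\exp\bigl(-e^A(M+\ell_0)/\varepsilon\bigr)$. If $s<t$ and $g$ is regular on $\Delta_s$, then*
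$$\int_\Lambda L_{s,t}\,g\ \ge\ c\int_{\{T\le t-\ell_0\}}g .$$

*Proof.* Let $G_r=\{z\in\Delta_r:\ t-T(z)\in S\}$. This is a union of atoms, and it contains $\{T\le t-\ell_0\}$. At each step, discard the mass outside $G_r$:
$$g_s=1_{G_s}\,g,\qquad g_r=1_{G_r}\,Lg_{r-1}\quad(s<r<t).$$
All these functions are regular. With $\xi_r=m\{R_r>t-\ell_0-r\}$, we claim that
$$\int g_{r-1}\le\Bigl(1+\frac{e^A\xi_r}{\varepsilon}\Bigr)\int g_r\qquad(s<r<t). \tag{3}$$

The time $T$ does not change as a point climbs the tower. So at step $r$, mass is discarded only from the base. If $Lg_{r-1}$ vanishes on the base, (3) is clear.

Otherwise some point of $G_{r-1}$ has $T=r$, so $t-r\in S\setminus\{0\}$. Then $t-r-p_i\in S$ for some $i$, and (P5) gives $m(\Lambda\cap G_r)\ge\varepsilon$. Also $m(\Lambda\setminus G_r)\le\xi_r$. By (1), the discarded mass satisfies
$$\int_{\Lambda\setminus G_r}Lg_{r-1}\le \xi_r\,e^A\inf_\Lambda Lg_{r-1}\le\frac{e^A\xi_r}{\varepsilon}\int g_r .$$
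This proves (3).

For $r\le t-\ell_0$, the number $\xi_r$ is the measure of level $t-\ell_0-r$ of $\Delta_{t-\ell_0}$. Hence $\sum_{r<t}\xi_r\le M+\ell_0$ by (P6). Multiplying the inequalities (3) gives $\int g_{t-1}\ge c\int g_s$.

Finally, $T=t$ on $G_{t-1}$. So $Lg_{t-1}$ is supported on the base, and $Lg_{t-1}\le L_{s,t}\,g$. ∎

### 2.3 Cancelling mass

Put $\tau(s,t)=m\{z\in\Delta_s:\ T(z)>t-\ell_0\}$. A *pair of mass $w$* consists of two regular functions, each with integral $w$.

**Lemma 5.** *Let $\theta=cA^{-1}e^{-A}$ and $s<t$. If $(g,g')$ is a pair of mass $w$ on $\Delta_s$, then $L_{s,t}(g-g')$ is the difference of a pair of mass at most $(1-\theta)w+\tau(s,t)$.*

*Proof.* Since $g,g'\le e^A$, Lemma 4 shows that $L_{s,t}g$ and $L_{s,t}g'$ both have integral at least $c\,(w-e^A\tau(s,t))$ over the base. By Lemma 3, both remain regular after subtracting $\kappa1_\Lambda$, where
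$$\kappa=\theta\max\{0,\ w-e^A\tau(s,t)\}.$$
Their difference is unchanged. The new mass is $w-\kappa\le(1-\theta)w+\tau(s,t)$, because $\theta e^A\le1$. ∎

### 2.4 Iteration

For a random variable $X\ge0$, define
$$X^*(\omega)=\sup_{j\in\mathbb Z}\bigl(X(\sigma^j\omega)-|j|\bigr),\qquad\text{so that}\qquad X(\sigma^j\omega)\le X^*(\omega)+|j| .$$
By invariance of $P$, we have $P\{X^*>x\}\le\sum_jP\{X>x+|j|\}$. Hence $X^*$ has a stretched exponential tail whenever $X$ does. This is the only probabilistic estimate needed for Theorem 1.

Set $N=\max\{n_0,(n_1^2)^*\}$, where $n_0$ is a sufficiently large constant depending only on $\ell_0$. From now on, $C$ denotes constants that do not depend on $\omega$ or $n$.

**Proposition 6.** *Let $n\ge N(\omega)$ and $-n\le s\le0$. For every pair $(g,g')$ on $\Delta_s$,*
$$\|L_{s,s+n}(g-g')\|_1\le C(\log n)^b\,n^{1-a}.$$

*Proof.* Let $B=\lfloor n^{1/5}\rfloor$. Working backwards from $t_0=s+n$, put
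$$k_j=\Bigl\lceil\frac n{2j^2}\Bigr\rceil,\qquad t_j=t_{j-1}-\ell_0-k_j\qquad(1\le j\le B).$$
We have $t_0-t_B\le\pi^2n/12+B(\ell_0+1)$ and $k_j\ge n^{3/5}/2$. So, if $n_0$ is large, then $t_B\ge s$ and $k_j^2\ge2n$. In particular $|t_j|\le n$, and for every $\ell\ge0$,
$$n_1(\sigma^{t_j-\ell}\omega)^2\le N(\omega)+n+\ell\le 2n+\ell\le(k_j+\ell)^2 .$$
Thus (P4) applies to each term of the first sum below:
$$\tau(t_j,t_{j-1})=\sum_{\ell\ge0}m\{R_{t_j-\ell}>k_j+\ell\}\le C_0\sum_{k\ge k_j}\frac{(\log k)^b}{k^a}\le C\,j^{2(a-1)}(\log n)^b\,n^{1-a}.$$

Push $(g,g')$ forward to time $t_B$, where it is a pair of mass at most $1$. Then apply Lemma 5 successively on $[t_B,t_{B-1}],\dots,[t_1,t_0]$. The difference of a pair of mass $w$ has $L^1$ norm at most $2w$, so
$$\tfrac12\|L_{s,s+n}(g-g')\|_1\le(1-\theta)^B+\sum_{j=1}^B(1-\theta)^{j-1}\tau(t_j,t_{j-1}).$$
The first term decays faster than any power of $n$. The second has the required size because $\sum_j(1-\theta)^{j-1}j^{2(a-1)}<\infty$. ∎

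## 3. Proof of Theorem 1

We work on a $\sigma$-invariant set of full measure on which the hypotheses hold and $N<\infty$.

**(a)** Let $h^{(n)}_\omega=L_{-n,0}1_\Lambda$. For $n'\ge n\ge N(\omega)$, apply Proposition 6 to the pair $(L_{-n',-n}1_\Lambda,\,1_\Lambda)$. This gives
$$\|h^{(n')}_\omega-h^{(n)}_\omega\|_1\le C(\log n)^bn^{1-a}.$$
So $h^{(n)}_\omega$ converges in $L^1$. It converges almost everywhere along $n=2^k$, since the bounds are summable along that sequence.

Define $h_\omega=\limsup_kh_\omega^{(2^k)}$. This is a regular probability density, and it depends measurably on $\omega$. Equivariance follows from $Lh^{(n)}_\omega=h^{(n+1)}_{\sigma\omega}$. Every regular function has Lipschitz constant at most $Ae^A$, since points in different atoms are at distance $1$. Hence $\|h_\omega\|\le C$.

For $n\ge\ell+\ell_0+p_1$, Lemma 4, (P5) and (1) give
$$h^{(n)}_\omega(x,\ell)=(L_{-n,-\ell}1_\Lambda)(x,0)\ge e^{-A}c\,\varepsilon .$$
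The same lower bound therefore holds for $h_\omega$.

**(b)** Let $\|\psi\|\le1$. The functions $2\pm\psi$ take values in $[1,3]$ and are $1$-Lipschitz. Since $1\le m(\Delta_{\omega'})\le M$, the functions $g_\pm=(2\pm\psi)/(3M)$ are regular.

Write $\omega'=\sigma^s\omega$ with $s\in\{0,-n\}$. Apply Proposition 6 to the two pairs $(g_\pm,\ h_{\omega'}\int g_\pm\,dm)$. Since $\psi=\frac{3M}2(g_+-g_-)$, we obtain
$$\Bigl\|L_{s,s+n}\psi-h_{\sigma^n\omega'}\int\psi\,dm\Bigr\|_1\le C(\log n)^bn^{1-a}. \tag{4}$$
Integrating against $\varphi$ proves (b).

**(c)** For $n<N(\omega)$, use the trivial bound $2M\|\varphi\|_\infty\|\psi\|$. Together with (b), this gives, for all $n\ge1$,
$$|\operatorname{Cor}_{n,\omega'}(\varphi,\psi)|\le C_\delta\,N(\omega)^{a-1}\,\|\varphi\|_\infty\|\psi\|\,n^{1-a+\delta/2}.$$
Let $Y=1+(K^{4/\delta})^*$. For $|j|\le n$ we have $K_{\sigma^j\omega}\le(nY(\omega))^{\delta/4}$. Hence
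$$\|\varphi_{\sigma^n\omega'}\|_\infty\|\psi_{\omega'}\|\le C_\varphi C_\psi\,(nY(\omega))^{\delta/2}.$$
So (c) holds with $C_\omega=C_\delta N(\omega)^{a-1}Y(\omega)^{\delta/2}$, which has a stretched exponential tail.

**(d)** The indicator of an element of the $n$-th partition in (P3) has Lipschitz constant at most $\gamma^{-n}$. So Lipschitz functions are dense in $L^1(\Delta_\omega)$. Transfer operators contract $L^1$, and therefore (4) implies
$$\Bigl\|L_{0,n}\psi-h_{\sigma^n\omega}\int\psi\,dm\Bigr\|_1\to0\qquad\text{for every }\psi\in L^1(\Delta_\omega). \tag{5}$$
Suppose $E=(F^n_\omega)^{-1}E_n$ for every $n$. Take $\psi=1_Eh_\omega$ in (5) and integrate over $E_n$. This gives $\nu_\omega(E)=\nu_\omega(E)^2$, which proves exactness.

Now let $\varphi,\psi$ be bounded measurable functions of $(\omega,z)$. Put $\bar\varphi(\omega)=\int\varphi_\omega\,d\nu_\omega$, and define $\bar\psi$ likewise. Applying (5) to $\psi_\omega h_\omega$ shows that
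$$\int(\varphi_{\sigma^n\omega}\circ F^n_\omega)\,\psi_\omega\,d\nu_\omega-\bar\varphi(\sigma^n\omega)\,\bar\psi(\omega)\to0$$
almost surely and boundedly. Integrate over $\Omega$ and use the mixing of $\sigma$. This proves mixing for bounded observables, and hence for $L^2$ observables by density. ∎

**Remark (optimality).** Take $\psi=1_\Lambda$, and let $\varphi$ be the indicator of the levels above $n$. Then $(\varphi\circ F^n_{\sigma^{-n}\omega})\psi=0$, so (a) gives
$$|\operatorname{Cor}_{n,\sigma^{-n}\omega}(\varphi,\psi)|\ge C^{-1}\sum_{\ell>n}m\{R_{\sigma^{-\ell}\omega}>\ell\}.$$
Thus the rate in (b) cannot be improved, already for a nonrandom tower with $m\{R>k\}\asymp(\log k)^bk^{-a}$.

## 4. Proof of Theorem 2

Let $\Lambda=(\frac12,1]$, with normalised Lebesgue measure $m$. Let $R_\omega$ and $\Phi_\omega$ be the first return time and the first return map, and partition $\Lambda$ by the value of $R_\omega$. Given $\eta\in(0,1]$, take $\gamma=2^{-\eta}\ge\frac12$.

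**Tails: (P4) and (P6).** For $\beta\ge\alpha_0$, let $Z_n(\beta)=\#\{1\le j\le n:\omega_j\le\beta\}$. Suppose $R_\omega(x)>n$, and put $y_j=f^j_\omega x$. For $1\le j\le n$ we then have $0<y_j\le\frac12$ and $y_{j+1}\ge y_j$.

If also $\omega_j\le\beta$, then $y_{j+1}\ge y_j(1+w)$, where $w=(2y_j)^\beta\le1$. By convexity, $(1+w)^{-\beta}\le1-(1-2^{-\beta})w$ on $[0,1]$. Hence
$$y_{j+1}^{-\beta}\le y_j^{-\beta}-(2^\beta-1).$$
Summing over $j$ gives $y_1^{-\beta}\ge(2^\beta-1)Z_n(\beta)$. Since $y_1=2x-1$ is uniformly distributed on $(0,1]$,
$$m\{R_\omega>n\}\le C_1\,Z_n(\beta)^{-1/\beta},\qquad C_1=(2^{\alpha_0}-1)^{-1/\alpha_0}. \tag{6}$$
For $\beta=\alpha_1$ we have $Z_n(\beta)=n$. This shows that $R_\omega$ is finite, and gives (P6). It also gives (P4) with $a=1/\alpha_1$, for any $\lambda$.

To improve (P4), choose numbers $\beta_n$ for $n\ge2$ as follows.

- In case 1, let $\beta_n=\beta\in(\alpha_0,1)$ be constant, with $1/\beta\ge1/\alpha_0-\delta$.
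- In case 2, let $\beta_n=\alpha_0+1/\log n$.

Put $\lambda_n=\lambda[\alpha_0,\beta_n]$. In case 1 this is a positive constant. In case 2 it is at least $C^{-1}(\log n)^{-q}$.

Hoeffding's inequality [H] states that a binomial variable $Z$ with parameters $(n,p)$ satisfies $P\{Z\le n(p-t)\}\le e^{-2nt^2}$ for $t>0$. Therefore
$$P\{Z_n(\beta_n)<n\lambda_n/2\}\le e^{-n\lambda_n^2/2}.$$
Let $n_1(\omega)\ge2$ be the least integer such that $Z_n(\beta_n)\ge n\lambda_n/2$ for all $n\ge n_1(\omega)$. By a union bound, $n_1$ has a stretched exponential tail. For $n\ge n_1(\omega)$, (6) gives
$$m\{R_\omega>n\}\le C_1(n\lambda_n/2)^{-1/\beta_n}.$$
In case 1 this is (P4) with $a=1/\beta$ and $b=0$. In case 2 we have $n^{-1/\beta_n}\le e^{1/\alpha_0^2}n^{-1/\alpha_0}$ and $(\lambda_n/2)^{-1/\beta_n}\le(\lambda_n/2)^{-1/\alpha_0}$. So (P4) holds with $a=1/\alpha_0$ and $b=q/\alpha_0$.

**Markov structure: (P1), (P3) and (P5).** Each $f_\alpha$ maps both $(0,\frac12]$ and $(\frac12,1]$ increasingly onto $(0,1]$. So each set $\{R_\omega=n\}$ is an interval mapped bijectively onto $\Lambda$, which is (P1). Since $m\{R_\omega=1\}=\frac12$, (P5) holds. Since $\Phi_\omega'\ge2$ and $\Lambda$ has length $\frac12$,
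$$|x-x'|\le2^{-1-\operatorname{sep}(x,x')}\qquad(x,x'\in\Lambda). \tag{7}$$
Thus the partition intervals containing a given point shrink to that point, which gives (P3).

**Distortion: (P2).** On the left branch, write $w=(2y)^\alpha$. Then
$$f_\alpha'(y)=1+(1+\alpha)w\ \text{ is increasing},\qquad \frac{y^2f_\alpha'(y)}{f_\alpha(y)^2}=\frac{1+(1+\alpha)w}{(1+w)^2}\ \text{ is decreasing}.$$
The second statement holds because the derivative in $w$ has the sign of $\alpha-1-(1+\alpha)w<0$.

By the chain rule, both monotonicity properties pass to any composition $H$ of left branches. So for $y<y'$ with $H(y),H(y')\in\Lambda$,
$$1\le\frac{H'(y')}{H'(y)}\le\Bigl(\frac{H(y')}{H(y)}\Bigr)^2\le1+6\bigl(H(y')-H(y)\bigr).$$
Every branch of $\Phi_\omega$ has the form $x\mapsto H(2x-1)$. By (7), (P2) holds with $D=6$.

**Projection.** Let $\pi_\omega(x,\ell)=f^\ell_{\sigma^{-\ell}\omega}x$ and $\mu_\omega=(\pi_\omega)_*\nu_\omega$. The map $\pi_\omega$ is a diffeomorphism on each atom, and $\pi_{\sigma\omega}\circ F_\omega=f_\omega\circ\pi_\omega$. So the measures $\mu_\omega$ are absolutely continuous and equivariant. Their skew product is a factor of the tower skew product, and is therefore mixing by Theorem 1(d).

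We also have
$$|\pi_\omega z-\pi_\omega z'|\le2^{-\operatorname{sep}(z,z')}.$$
This is trivial for points in different atoms. For points in the same atom, use $f_\alpha'\ge1$ and apply (7) at their next return. Consequently
$$\|(\psi\circ\pi_\omega)\,h_\omega\|\le\|\psi\circ\pi_\omega\|\,\|h_\omega\|\le C_\eta\|\psi\|_{C^\eta}.$$

The correlation in Theorem 2 equals
$$\operatorname{Cor}_{n,\omega'}\bigl(\varphi\circ\pi_{\sigma^n\omega'},\ (\psi\circ\pi_{\omega'})\,h_{\omega'}\bigr).$$
Apply Theorem 1(b) for $n\ge N(\omega)$, and the trivial bound for $2\le n<N(\omega)$. This proves the theorem with $C_\omega=N(\omega)^{a-1}$. By construction, neither $N$ nor $h_\omega$ depends on $\eta$. ∎
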